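\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conventions}[theorem]{Conventions}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\fc}{\mathfrak c}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\btau}{{\boldsymbol\tau}}
\newcommand{\Mbar}{\overline{\mathscr M}}
\newcommand{\virt}{{\mathrm{virt}}}
\newcommand{\tp}{{\mathrm{top}}}
\newcommand{\ev}{\operatorname{ev}}
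\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title[Wall structures of toric Calabi--Yau manifolds]{Wall structures and
closed invariants of toric Calabi--Yau manifolds\\[.7ex]
\normalfont\large The canonical slab function, polynomiality, periods and tree
sums in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every semi-projective toric Calabi--Yau manifold we prove that the canonical
slab functions, defined by punctured Gromov--Witten invariants, are the
normalized slab functions of Gross and Siebert. Up to sign, the jump of the wall
invariants between two adjacent slab functions is a polynomial in the contact
order, whose coefficients are closed descendant invariants. We deduce period
formulas and finite tree sums for closed invariants in all dimensions. For
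$K_{\PP^2}$ this removes both assumptions made by van Garrel and Siebert.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gross--Siebert program offers two ways of producing a wall structure. The
first is the algorithm of \cite{GS11}. For a toric Calabi--Yau manifold its
output is a single Laurent polynomial, fixed by a normalization condition
\cite{GS14}, whose coefficients count holomorphic disks \cite{CLL,CCLT,Lau} and
relative stable maps \cite{You}. The second is the canonical wall structure of
\cite{GS22}, which is defined by punctured Gromov--Witten invariants. It has been
matched with an algorithmic wall structure for blow-ups of toric varieties along
disjoint hypersurfaces in the boundary \cite{AG}, and for toric degenerations of
K3 surfaces \cite{Go}.

Van Garrel and Siebert \cite{vGS} recently found the closed invariants $N_d$ of
$K_{\PP^2}$ inside the canonical slab function $f$. They prove that certain
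signed wall invariants are polynomial in the contact order, with constant term
$dN_d$. They deduce a period formula under the assumption that $f$ is analytic,
and a tree formula under the assumption that $f$ is the normalized slab function.
Their work raises three questions.
\begin{enumerate}
\item[(A)] Is the canonical slab function equal to the normalized one?
\item[(B)] What form does polynomiality take for other toric Calabi--Yau
manifolds, and what do the higher coefficients of the polynomials count?
\item[(C)] Do the period formula and the tree formula extend as well?
\end{enumerate}
We answer these questions for all semi-projective toric Calabi--Yau manifolds,
in every dimension.

Let $Y$ be such a manifold, of dimension $n+1\ge2$. Its fan is the cone over a
regular unimodular triangulation $\cP$ of an $n$-dimensional lattice polytope
$\Delta$. Let $V$ be the set of lattice points of $\Delta$, and write $Y_G$ for
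the closed toric stratum of a simplex $G\in\cP$. Introduce a variable $w_v$ for
each $v\in V$. For a curve class $\beta$ put $\beta_v=Y_v\cdot\beta$ and
$t^\beta=\prod_vw_v^{\beta_v}$. The \emph{normalized slab functions} are
\[
  f_v=F/w_v,\qquad F=\sum_{u\in V}h_u(t)\,w_u,
\]
where the series $h_u=1+\cdots$ are determined by the condition that no
$\log f_v$ contains a monomial $t^\beta$.

On the other side, let $X\to\mathbb A^1$ be a Mumford degeneration of $Y$, as
defined in \S\ref{SS:Mumford}. This is the construction of \cite{vGS}, with
arbitrary input. Each maximal cone $\fc$ of the tropicalization of $X$ singles
out a point $v(\fc)\in V$, and carries a \emph{canonical slab function} $f_\fc$,
the product of the canonical wall functions.

\begin{maintheorem}\label{Thm:1}
For every Mumford degeneration of $Y$ and every maximal cone $\fc$,
\[
  f_\fc=f_{v(\fc)}.
\]
Every $f_v$ occurs in this way. In particular, the canonical slab function of
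$K_{\PP^2}$ in \cite{vGS} is $1+x+y+z+g(t)$ with $g$ convergent, so the period
formula and the tree formula of \cite[Thms.\,2 and 3]{vGS} hold unconditionally.
\end{maintheorem}

This combines Lemma~\ref{Lem:every v}, Theorem~\ref{Thm:canonical} and
Corollary~\ref{Cor:KP2}.

For (B), fix an effective class $\beta\ne0$ and an oriented edge $e=(v,v')$ of
$\cP$. Put $x_e=w_{v'}/w_v$ and
\begin{equation}\label{Eq:W}
  W_{\beta,e,k}=\frac1k\,[t^\beta x_e^k]\big(\log f_v-\log f_{v'}\big),
  \qquad k\in\ZZ\setminus\{0\}.
\end{equation}
By Theorem~\ref{Thm:1} this is a finite linear combination of punctured
invariants. Let $T$ be the $n$-dimensional torus preserving the volume form of
$Y$, and let $p_u\in H_T^2(Y)$ be the class of $Y_u$. The dense orbit $O_e$ of
$Y_e$ has $H^*_T(O_e)=\QQ[p_v,p_{v'}]/(p_v+p_{v'})$. We can therefore define closed
descendant invariants $N^{(j)}_{\beta,e}\in\QQ$ by
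\begin{equation}\label{Eq:descendants}
  \ev_*\big(\psi_1^j\cap[\Mbar_{0,1}(Y,\beta)]^\virt\big)\big|_{O_e}
  =N^{(j)}_{\beta,e}\;p_v\,p_{v'}^{\,j+1},\qquad j\ge0.
\end{equation}
Write $\beta'\le\beta$ if $\beta'$ and $\beta-\beta'$ are effective, and put
\[
  \rho_e=\rho_e(\beta)=\max_{\beta'\le\beta}\,(-\beta'_v-\beta'_{v'})-1.
\]

\begin{maintheorem}\label{Thm:2}
The series $P_{\beta,e}(s)=\sum_jN^{(j)}_{\beta,e}s^j$ is a polynomial of degree
less than $\rho_e$, and
\[
  (-1)^kW_{\beta,e,k}=P_{\beta,e}(k)\qquad\text{for all }k\in\ZZ\setminus\{0\}.
\]
Its constant terms satisfy
$\ev_*[\Mbar_{0,1}(Y,\beta)]^\virt=\sum_eP_{\beta,e}(0)\,[Y_e]$, with the sum over
unoriented edges. If $Y$ is a threefold, its genus-zero invariants $N_\beta$ are
given by the identity of curve classes
\[
  N_\beta\,\beta=-\sum_{e\not\subset\partial\Delta}\ \sum_{k=1}^{\rho_e}
  \binom{\rho_e}{k}W_{\beta,e,k}\,[Y_e].
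\]
\end{maintheorem}

This follows from Theorem~\ref{Thm:edge}, Corollary~\ref{Cor:constant} and
\eqref{Eq:finite}. For $K_{\PP^2}$, an edge starting at the interior point, and
$k>0$, the term $\log f_{v'}$ in \eqref{Eq:W} does not contribute. We then
recover \cite[Thm.\,1]{vGS}. In general this term cannot be omitted
(Example~\ref{Ex:A1}). Theorem~\ref{Thm:all directions} treats contact orders in
arbitrary directions, and shows that the slab functions determine the whole
$T$-equivariant small $J$-function.

For (C), put $t^\beta=e^{-\omega\cdot\beta}$ with $\omega$ a K\"ahler class. In
\S\ref{Sec:periods} we attach to each $v\in V$ a period $\Pi_v(\lambda)$ over a
piece of the positive real locus of the mirror, cut off at $0<\lambda\ll1$. Its
coefficient at $t^\beta$ is a polynomial in $\omega$ of degree at most $n-1$. Let
$\Pi^\tp_{v,\beta}(\lambda)$ be the part of degree $n-1$.

\begin{maintheorem}\label{Thm:3}
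Each $\Pi^\tp_{v,\beta}(\lambda)$ extends to a rational function of $\lambda$
with no finite poles outside $\{0,-1\}$. If $Y$ is a threefold, or if
$\Mbar_{0,1}(Y,\beta)$ is proper, then
\[
  \sum_{v\in V}\Pi^\tp_{v,\beta}(1)
  =\frac1{(n-1)!}\int_{[\Mbar_{0,1}(Y,\beta)]^\virt}\ev^*\omega^{n-1}.
\]
If moreover $Y=K_S$ for a toric manifold $S$ with $-K_S$ nef, and $Y_v$ is the
zero section, then the right-hand side also equals
$\lim_{\lambda\to\infty}\Pi^\tp_{v,\beta}(\lambda)$.
\end{maintheorem}

Finally, let $\cT_v(\beta,e,k)$ be the finite set of rooted trees defined in
\S\ref{Sec:trees}. Each has a weight $\wt(\Gamma)=\pm1/|\Aut(\Gamma)|$.

\begin{maintheorem}\label{Thm:4}
The constant terms in Theorem~\ref{Thm:2} are the finite tree sums
\[
  P_{\beta,e}(0)=-\sum_{k=1}^{\rho_e}\frac1k\binom{\rho_e}{k}
  \Big(\sum_{\Gamma\in\cT_v(\beta,e,k)}\wt(\Gamma)
      -\sum_{\Gamma\in\cT_{v'}(\beta,e,k)}\wt(\Gamma)\Big).
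\]
\end{maintheorem}

The main step is Theorem~\ref{Thm:1}, and we prove it without evaluating any
punctured invariant directly. In \S\ref{Sec:degenerations} we embed $X$ in a
projective log Calabi--Yau pair whose tropicalization has a cone for every
$v\in V$. In \S\ref{Sec:slab}, consistency of the canonical wall structure shows
that all slab functions of this pair are monomial multiples of one series. A nef
boundary divisor bounds the Newton polytope of this series. Since walls have
nonzero contact order, the series is normalized at every $v$, and this determines
it. Section~\ref{Sec:closed} compares the result with the toric mirror theorem.
The last two sections treat periods and trees.

Several ideas come from elsewhere. That slab functions count cylinders and their
logarithms count disks is proposed in \cite{GS14}. Bounding theta functions by
positive boundary divisors goes back to \cite{GHK}. The closed formula for $F$ is
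due to Lau \cite{Lau}. Graber and Zaslow \cite{GZ} observed that disk invariants
are special values of the equivariant $J$-function. The passage to the constant
term, by finite differences and by periods, is from \cite{vGS}. Unlike the proof
given there for $K_{\PP^2}$, our proof of Theorem~\ref{Thm:2} uses the mirror
theorem. A further paper on the geometries of \cite{GS14}, joint with Ruddat, is
announced in \cite{vGS}; we have not seen it. We do not treat compact
Calabi--Yau manifolds.

\begin{conventions}
We work over $\CC$, with rational cohomology. All Gromov--Witten invariants are
absolute and of genus zero. If $\Mbar_{0,1}(Y,\beta)$ is not proper, numerical
invariants are defined by localization for $T$. The evaluation map is always
proper, since $Y$ is projective over an affine variety.
\end{conventions}

\section{Degenerations and their compactification}\label{Sec:degenerations}

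\subsection{The toric construction}\label{SS:Mumford}

Let $M=\ZZ^n$, let $N$ be the dual lattice, and let $\Delta\subset M_\RR$. Put
\[
  \Lambda=\Big\{r\in\ZZ^V\ \Big|\ \sum_vr_v=0\Big\},\qquad
  \partial r=\sum_vr_v\,v\in M,\qquad \LL=\ker\partial=H_2(Y,\ZZ).
\]
We write $\delta_v$ for the basis vectors of $\ZZ^V$ and $w^r=\prod w_v^{r_v}$.
Let $Q\subset\LL$ be the monoid of effective classes, that is, of classes that
are nonnegative on the nef cone. We will use the following criterion.
\begin{equation}\label{Eq:effective}
\text{If $\beta\in\LL$ and $\beta_u\ge0$ for all $u$ outside a simplex $G$, then
$\beta\in Q$.}
\end{equation}
Indeed, every nef class is a nonnegative combination of the $Y_u$ with
$u\notin G$.

Consider two convex piecewise affine functions on $N_\RR$ with rational
coefficients,
\[
  \psi(\mu)=\max_{v\in V}\big(\langle\mu,v\rangle-\ell_v\big),\qquad
  \varphi(\mu)=\max_{m\in V'}\big(\langle\mu,m\rangle-\ell'_m\big).
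\]
We require that $\psi$ induces $\cP$, and that $V'\subset M$ is finite with
$n$-dimensional convex hull $\Delta'$. Let $U_v\subset N_\RR$ be the domain on
which $\psi$ has slope $v$. Put
\[
  \Xi=\big\{(\mu,\alpha,\eta)\in N_\RR\times\RR^2\ \big|\
  \alpha\le-\varphi(\mu),\ \eta\le-\psi(\mu)\big\}.
\]
Its outer normal fan $\Sigma_X$ lies in $M_\RR\times\RR^2$, where we use
coordinates $(m,a,b)$. The rays are generated by the $(v,0,1)$ with $v\in V$ and
by vectors $(m,1,0)$ with $m\in V'$. If the toric variety $X$ of $\Sigma_X$ is
smooth, we call it a \emph{Mumford degeneration} of $Y$.

The characters $a$ and $b$ are regular functions $\pi$ and $\sigma$ on $X$. The
first is a normal crossings degeneration with general fiber $Y$. The second has
divisor $\sum_vE_v$, where $E_v$ belongs to the ray $(v,0,1)$. We give $X$ the log
structure defined by $\pi^{-1}(0)$. Its tropicalization consists of the cones of
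$\Sigma_X$ in $\{b=0\}$. The maximal cones $\fc$ among these correspond to the
vertices of the decomposition of $N_\RR$ defined by $\varphi$. By smoothness, the
vertex of $\fc$ lies in the interior of one domain $U_{v(\fc)}$.

We will twice use the following standard fact. If the constant terms of the
inequalities defining a polyhedron are perturbed slightly, then the new normal
fan refines the old one.

\begin{lemma}\label{Lem:every v}
For every $v\in V$ there is a Mumford degeneration with a cone $\fc$ such that
$v(\fc)=v$.
\end{lemma}

\begin{proof}
Choose a vector $\xi\in N_\QQ$ that points from a vertex of $U_v$ into
$\Int U_v$ and is injective as a function on $V$. Put
$\varphi(\mu)=\psi(\mu-\epsilon\xi)$ for small rational $\epsilon>0$. Then
$\varphi$ has a vertex in $\Int U_v$.

The fan $\Sigma_X$ refines the fan for $\epsilon=0$. Hence each maximal cone is
spanned by lifts $(u,1,0)$ and $(u,0,1)$ of the vertices $u$ of one maximal
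simplex of $\cP$. If it contained both lifts of two vertices $u\ne u'$, we would
have $\langle\xi,u-u'\rangle=0$. So it contains both lifts of one vertex and one
lift of each other vertex. Such a cone is unimodular.
\end{proof}

\subsection{Wall invariants}\label{SS:walls}

We follow \cite[\S3.2]{GS22} and \cite[\S4.1]{vGS}. A decorated \emph{wall type}
$\btau$ is a realizable balanced type of genus-zero tropical map with one leg, of
contact order $u_\tau\neq0$, together with a curve class for each vertex. The type
is required to have $n$ moduli, and its leg to sweep out a cone
$\mathfrak p_\tau$ of dimension $n+1$. Balancing is automatic if the moduli space
$\mathscr M(X,\btau)$ of punctured maps \cite{ACGS} is nonempty. Let $A$ be the
total curve class, let $k_\tau$ be the lattice index of the evaluation map of the
leg, and put
\[
  W_\btau=\frac{\deg[\mathscr M(X,\btau)]^\virt}{|\Aut(\btau)|},\qquad
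  r(A)=(E_v\cdot A)_{v\in V}.
\]
The wall function of $\btau$ is $\exp(k_\tau W_\btau\,q^Az^{-u_\tau})$. We write
$w^{r(A)}$ for the monomial $q^Az^{-u_\tau}$. By Lemma~\ref{Lem:support} below,
$r(A)$ determines both $A$ and $u_\tau$ once the cone containing the wall is
fixed, so no information is lost. For a very general point $p\in\fc$, define
\begin{equation}\label{Eq:canonical}
  f_\fc=\exp\Big(\sum_{\btau:\ p\in\mathfrak p_\tau}k_\tau W_\btau\,w^{r(A)}\Big).
\end{equation}
We will see in \S\ref{Sec:slab} that the moduli spaces are proper, that each
coefficient is a finite sum, and that $f_\fc$ does not depend on $p$.

\subsection{Embedding in a projective log Calabi--Yau pair}

Write $h_\Delta(\mu)=\max_{m\in\Delta}\langle\mu,m\rangle$, and similarly for
$\Delta'$. Fix an outer normal $\nu\in N$ for each facet of $\Delta$.

\begin{proposition}\label{Prop:fan}
There are a smooth projective fan $\Sigma\supset\Sigma_X$ in $M_\RR\times\RR^2$
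and a convex rational function $L$, linear on its cones, with the following
properties.
\begin{enumerate}
\item The cones in $\{b=0\}$ form a complete fan $\Sigma_0$ in this hyperplane.
The cones $\fc+\RR_{\ge0}(0,0,-1)$ with $\fc\in\Sigma_0$ belong to $\Sigma$.
\item Each maximal cone $\fc\in\Sigma_0$ is a face of a cone
$\hat\fc=\fc+\RR_{\ge0}(v(\fc),0,1)\in\Sigma$ with $v(\fc)\in V$. Every point of
$V$ is of the form $v(\fc)$.
\item We have $L\ge0$, and the zero set of $L$ is $|\Sigma_X|$.
\item For each $\nu$ there is a maximal cone $\fc\in\Sigma_0$ such that
$L=\langle\nu,m\rangle+\alpha a-h_\Delta(\nu)\,b$ on $\hat\fc$, for some
$\alpha\in\QQ$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose rational points $\mu_v\in\Int U_v$. Let $\|\cdot\|$ be an integer multiple
of the $\ell^1$-norm on $N_\RR$ with $\|\mu\|>|h_{\Delta'}(\mu)|$ for $\mu\ne0$.
For positive integers $l$ and $C$ put
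\[
  \chi_l(\mu)=\sum_\nu\|\mu-l\nu\|+\sum_v\|\mu-\mu_v\|-Cl,\qquad
  \chi(\mu)=\sum_\nu\|\mu-\nu\|+|V|\,\|\mu\|-C.
\]
Fix $C$ so large that $\chi+h_{\Delta'}$ is negative at $0$ and at every $\nu$.
Define
\[
  \Xi_l=\Xi\cap\{\alpha\ge\chi_l(\mu)\},\qquad
  \Xi_\infty=\{\chi(\mu)\le\alpha\le-h_{\Delta'}(\mu),\ \eta\le-h_\Delta(\mu)\}.
\]
Both polyhedra are unbounded only in the negative $\eta$-direction. Their normal
fans have support $\{b\ge0\}$, and all their rays with $b>0$ are of the form
$(v,0,1)$ with $v\in V$.

The inequalities defining $l^{-1}\Xi_l$ are those of $\Xi_\infty$ with constant
terms perturbed by $O(1/l)$. For fixed $\mu$ we also have
$\chi_l(\mu)\to-\infty$ as $l\to\infty$. Fix $l$ so large that the normal fan of
$\Xi_l$ refines that of $\Xi_\infty$, that all vertices of $\Xi$ satisfy
$\alpha>\chi_l(\mu)$, and that $\chi_l(\mu_v)<-\varphi(\mu_v)$ for all $v$.

Now cut both polyhedra by $\eta\ge-C'$, with $C'\gg0$. Let $\Sigma'$ be the normal
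fan of the polytope obtained from $\Xi_l$, and let $L$ be the support function of
the polytope obtained from $\Xi_\infty$. Then $\Sigma'$ contains $\Sigma_X$ and
satisfies (1), and $L$ is linear on its cones. Near the origin $\Xi_\infty$ agrees
with the cone polar to $|\Sigma_X|$, which gives (3).

A norm is not affine on any segment with $0$ in its interior. Therefore
\[
  \big(\mu_v,\chi_l(\mu_v),-\psi(\mu_v)\big)\quad\text{and}\quad
  \big(\nu,\chi(\nu),-h_\Delta(\nu)\big)
\]
are vertices of $\Xi_l$ and of $\Xi_\infty$, respectively, and they project to
vertices in the $(\mu,\alpha)$-space. So both normal cones have a facet in
$\{b=0\}$. The first has $(v,0,1)$ as its only ray outside this facet. On the
second, $L$ has the form required in (4).

We refine $\Sigma'$ in three steps by star subdivisions, using
\cite[Prop.\,11.1.7 and Thm.\,11.1.9]{CLS}. First make it simplicial without
adding rays. Next make its part $\Sigma_0$ in $\{b=0\}$ smooth, by subdividing at
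points of this hyperplane. Both steps preserve $\Sigma_X$ and (1), and add no
rays with $b>0$. The upper neighbor of a maximal cone $\fc\in\Sigma_0$ is now of
the form $\hat\fc$, and is unimodular. Taking $\fc$ inside the two facets found
above gives (2) and (4). Finally, resolve the remaining cones, leaving all
unimodular cones unchanged. This preserves $\Sigma_X$ and (1)--(4).
\end{proof}

Let $Z\supset X$ be the toric variety of $\Sigma$, with toric divisors $D_\varrho$
indexed by the primitive generators $\varrho$ of the rays. The function $\sigma$
extends to a morphism $Z\to\PP^1$. By (1), over $\PP^1\setminus\{0\}$ it is the
projection from a product with the toric variety of $\Sigma_0$. Put
$D_+=\sigma^{-1}(1)$ and $D_-=\sigma^{-1}(\infty)$, and let
\[
  D=D_++\big(\text{all toric divisors of $Z$ other than the $E_v$}\big).
\]
This is a simple normal crossings divisor with connected strata. The log scheme
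$X\setminus\sigma^{-1}(1)$ is open in $(Z,D)$.

\begin{lemma}\label{Lem:assumptions}
The pair $(Z,D)$ satisfies \cite[Assumptions\,1.1]{GS22}. Its skeleton is
$B=|\Sigma_0|\times\RR$. The maximal cones of $B$ are
$\fc_\pm=\fc+\RR_{\ge0}\,\zeta_\pm$, where $\fc\in\Sigma_0$ is maximal and
$\zeta_\pm=(0,\pm1)$ corresponds to $D_\pm$. The projection $B\to\RR$ is linear
for the affine structure of \cite{GS22}.
\end{lemma}

\begin{proof}
Since $D_+$ is linearly equivalent to the zero divisor of $\sigma$, we have
\[
  K_Z+D\sim D_+-\sum_vE_v\sim\sum_{D_\varrho\subset D,\ b(\varrho)>0}
  b(\varrho)\,D_\varrho.
\]
The good components of $D$, those with coefficient zero, are thus $D_\pm$ and the
divisors of the rays of $\Sigma_0$. This gives the description of $B$.

The assumptions require that there is a good zero-dimensional stratum, that good
one-dimensional strata meet only good components, and that good strata of
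dimension at least two have connected good boundary. The first and third hold
because the cones of $B$ form a complete simplicial fan. A good one-dimensional
stratum either lies in $D_\pm$, and then misses $\sigma^{-1}(0)$, or is the toric
curve $Z_\fc$ of a maximal cone $\fc\in\Sigma_0$. By (2), the only toric divisor
in $\sigma^{-1}(0)$ that meets $Z_\fc$ is $E_{v(\fc)}$. This proves the second.

The affine structure across a cone of codimension one is defined by the relation
$\sum_i(D_i\cdot C)\,D_i^*=0$. Here $C$ is the corresponding stratum and $D_i^*$ is
the generator of the ray of a component $D_i$ of $D$. The projection respects
this relation because $D_+\cdot C=D_-\cdot C$.
\end{proof}

\section{The canonical slab function}\label{Sec:slab}

\subsection{The normalization condition}

A \emph{grading} is a family of linear maps $\deg_v\colon\Lambda\to\QQ$, $v\in V$,
which agree on $\LL$, are positive on $Q\setminus\{0\}$, and satisfy
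$\deg_v(\delta_u-\delta_v)>0$ for $u\ne v$. An example is
$\deg_vr=\sum_ur_u(\ell_u-\langle\mu_v,u\rangle)$ with $\mu_v\in\Int U_v$. All
series below have finitely many terms below any given degree.

Consider $F=\sum_vh_vw_v$, where each $h_v-1$ is a series in monomials $t^\beta$,
$\beta\in\LL$, of positive degree. Then $\log(F/w_v)$ is defined in the completion
with respect to $\deg_v$. Following \cite{GS14}, call $F$ \emph{normalized} if none
of these logarithms contains a monomial $t^\beta$.

For $r\in\Lambda$ put
\[
  \gamma_v(r)=(-1)^{r_v-1}\frac{(-r_v-1)!}{\prod_{u\ne v}r_u!}
  \quad\text{if $r\ne0$ and $r_u\ge0$ for all $u\ne v$},
\]
and $\gamma_v(r)=0$ otherwise. Define series $g_v$ and the mirror map by
\begin{equation}\label{Eq:mirror map}
  g_v=-\sum_{\beta\in Q}\gamma_v(\beta)\,y^\beta,\qquad
  t^\beta=y^\beta\exp\Big(-\sum_v\beta_vg_v\Big).
\end{equation}
We use the inverse of this map to regard $y^\beta$ and $g_v$ as series in $t$. Note
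that $y^{\beta'}$ involves only monomials $t^\beta$ with $\beta'\le\beta$. The
existence part of the next lemma is from \cite{Lau}.

\begin{lemma}\label{Lem:normalized}
For any grading there is exactly one normalized $F$. It is given by
$h_v=e^{g_v}$. These series converge absolutely near the torus fixed point of
$\operatorname{Spec}\CC[Q]$.
\end{lemma}

\begin{proof}
Put $\hat w_v=e^{g_v}w_v$, so that $\hat w^\beta=y^\beta$. For $F=\sum_v\hat w_v$
the multinomial theorem gives
\begin{equation}\label{Eq:log f}
  \log(F/w_v)=g_v+\sum_{r\in\Lambda}\gamma_v(r)\,\hat w^r.
\end{equation}
By \eqref{Eq:effective} the terms with $r\in\LL$ add up to $-g_v$. So $F$ is
normalized.

Let $F'=\sum h'_vw_v$ be a different normalized series. Let $d$ be the least
degree of a term in any $h_u-h'_u$, and suppose it is attained for $u=v$. Then
$\log(F/w_v)-\log(F'/w_v)$ agrees with $h_v-h'_v$ up to terms with $\deg_v>d$. It
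therefore contains a monomial $t^\beta$, a contradiction.

Finally, $|\gamma_v(\beta)|\le|V|^{-\beta_v}$, so the $g_v$ converge as series in
$y$. By the implicit function theorem they also converge as series in $t$.
\end{proof}

From now on $F$ is this series and $f_v=F/w_v$.

\subsection{The support of the walls}

Let $\fc\in\Sigma_0$ be a maximal cone. Let $H_2(Z)_\fc$ be the group of curve
classes $A$ that have intersection number zero with every component of $D$ not
belonging to a ray of $\fc$. We identify a function $H$ that is linear on the
cones of $\Sigma$ with the divisor $\sum H(\varrho)D_\varrho$. Let $H_\fc$ be the
linear function that agrees with $H$ on $\hat\fc$. Linear functions give principal
divisors, so
\begin{equation}\label{Eq:intersection}
  H\cdot A=\sum_{v\in V}r(A)_v\,(H-H_\fc)(v,0,1)
  \qquad\text{for }A\in H_2(Z)_\fc.
\end{equation}
In particular $r(A)$ determines $A\in H_2(Z)_\fc$.

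Wall types of $(Z,D)$ are defined as in \S\ref{SS:walls}, with the leg required to
map to $B$.

\begin{lemma}\label{Lem:support}
Let $\btau$ be a wall type of $(Z,D)$ with total class $A$ and nonempty moduli
space.
\begin{enumerate}
\item All maps marked by $\btau$ have image in $\sigma^{-1}(0)$. The wall
$\mathfrak p_\tau$ lies in a maximal cone $\fc\in\Sigma_0$. We have
$A\in H_2(Z)_\fc$, $r(A)\in\Lambda$ and $u_\tau=(-\partial r(A),0)$.
\item The types with $\fc\in\Sigma_X$ are exactly the wall types of $X$ with
nonempty moduli space. Their moduli spaces and virtual classes for $X$ and for
$(Z,D)$ agree.
\end{enumerate}
\end{lemma}

\begin{proof}
The degree--contact relation \cite[Cor.\,2.30]{ACGS} says that for each component
$D_i$ of $D$, the number $D_i\cdot A$ is the $D_i^*$-coordinate of $u_\tau$. The
cone of the leg contains at most one of $\zeta_\pm$, and $D_+\cdot A=D_-\cdot A$.
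Hence both numbers vanish, and every map marked by $\btau$ has image in a fiber of
$\sigma$. It also follows that
$u_\tau=\sum_{\varrho\in\Sigma_0}(D_\varrho\cdot A)\varrho$, and that all other
components of $D$ have degree zero on $A$. The toric relation
$\sum_\varrho(D_\varrho\cdot A)\varrho=0$ now gives $r(A)\in\Lambda$ and
$u_\tau=(-\partial r(A),0)$.

Since $u_\tau\ne0$ we have $r(A)\neq0$. So the image meets some $E_v$, and hence
lies in $\sigma^{-1}(0)$. The puncture then avoids $D_\pm$, so the cone of the leg
belongs to $\Sigma_0$. It is maximal because $\dim\mathfrak p_\tau=n+1$. This proves
(1).

Now let $\fc\in\Sigma_X$. Then $\hat\fc\in\Sigma_X$ and $L_\fc=0$, so
$L\cdot A=0$ by \eqref{Eq:intersection}. By Proposition~\ref{Prop:fan}, $L$ is an
effective nef $\QQ$-divisor with support $Z\setminus X$. Every component of the
curve has $L$-degree zero, so its image lies either in $X$ or in $Z\setminus X$.
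The puncture maps to $Z_\fc\cap\sigma^{-1}(0)$, which is a point of $X$. By
connectedness the whole curve maps to $X$.

Conversely, a punctured map to $X$ of wall type is contracted by the regular
function $\sigma$. It satisfies $u_\tau=(-\partial r(A),0)$ for the same reason as
above, so it has image in $\sigma^{-1}(0)$. Thus both moduli problems concern maps
to the common open log subscheme $X\setminus\sigma^{-1}(1)$.
\end{proof}

For $(Z,D)$, the moduli spaces of wall types are proper, and only finitely many
types of a given class contribute \cite[\S3.2]{GS22}. By the lemma the same holds
for $X$. We define $f_\fc$ by \eqref{Eq:canonical} for every maximal cone
$\fc\in\Sigma_0$. For $\fc\in\Sigma_X$ this agrees with the earlier definition.

\subsection{A theta function}

We state the one substantial input from punctured Gromov--Witten theory. Work
modulo a monomial ideal of finite codimension in $\CC[\NE(Z)]$. The walls and the
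cones of codimension one then divide $B$ into finitely many chambers. For an
integral point $\zeta\in B$ and a general point of a chamber $\mathfrak u$, let
$\vartheta_\zeta(\mathfrak u)$ be the sum of the final monomials of the broken
lines with asymptotic direction $\zeta$ that end at this point.

\begin{theorem}[{\cite[Thm.\,B]{GS22}, \cite[\S3]{GHS}}]\label{Thm:consistency}
The canonical wall structure of a pair satisfying \cite[Assumptions\,1.1]{GS22} is
consistent. Consequently the following hold.
\begin{enumerate}
\item The sum $\vartheta_\zeta$ is constant in the interior of any maximal cone
whose interior meets no wall.
\item Let $\mathfrak u,\mathfrak u'$ be chambers adjacent along a cone of
codimension one. Let $\kappa$ be the class of the stratum of this cone, and $f$ the
product of the wall functions between the two chambers. Let $\xi$ be an integral
vector pointing into $\mathfrak u$ that generates the normal lattice of the cone.
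Then there are Laurent polynomials $a_j$, with exponents tangent to the cone, such
that
\[
  \vartheta_\zeta(\mathfrak u)=\sum_{j\in\ZZ}a_j\,(q^\kappa f)^{\max(-j,0)}z^{j\xi},
  \qquad
  \vartheta_\zeta(\mathfrak u')=\sum_{j\in\ZZ}a_j\,(q^\kappa f)^{\max(j,0)}z^{j\xi}.
\]
\end{enumerate}
\end{theorem}

Part (2) says that $\vartheta_\zeta$ is a function on the chart
$Z_+Z_-=q^\kappa f$ of the mirror family.

\begin{proposition}\label{Prop:global}
The series $w_{v(\fc)}f_\fc$ depends neither on the point $p$ in
\eqref{Eq:canonical} nor on the maximal cone $\fc\in\Sigma_0$.
\end{proposition}

\begin{proof}
We compute $\vartheta=\vartheta_{\zeta_+}$. Call the projection $B\to\RR$ the
height. It is linear by Lemma~\ref{Lem:assumptions}. By Lemma~\ref{Lem:support},
all walls and all exponents of wall functions have height zero. Hence every
exponent on a broken line with asymptotic direction $\zeta_+$ has height one, and
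the height decreases strictly along the line. A broken line ending in the interior
of $\fc_+$ has therefore met no wall, so $\vartheta(\fc_+)=z^{\zeta_+}$.

Apply Theorem~\ref{Thm:consistency}(2) at $p\in\fc$, with $\xi=\zeta_+$. The
expansion in $\fc_+$ gives $a_1=1$ and $a_j=0$ for the other $j\ge0$. The expansion
in $\fc_-$ has only exponents of height one, so $a_j=0$ for $j<0$. Thus
\begin{equation}\label{Eq:theta}
  \vartheta(\fc_-)=q^{[Z_\fc]}f_\fc\,z^{\zeta_+},
\end{equation}
where $f_\fc$ is written in the monomials $q^Az^{-u}$. The left-hand side does not
depend on $p$, by Theorem~\ref{Thm:consistency}(1). Since the ideal is arbitrary,
$f_\fc$ does not depend on $p$, and \eqref{Eq:theta} holds in the completion.

Substitute $q^Az^m\mapsto w^{r(A)}$. By Lemma~\ref{Lem:support} and
\eqref{Eq:intersection}, this is injective on the monomials occurring in
\eqref{Eq:theta}. As $r([Z_\fc])=\delta_{v(\fc)}$, the result is $w_{v(\fc)}f_\fc$.

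Let $\fc$ and $\fc'$ share a facet. There is no wall between $\fc_-$ and $\fc'_-$.
By Theorem~\ref{Thm:consistency}(2), the coefficients of any $z^m$ in
$\vartheta(\fc_-)$ and in $\vartheta(\fc'_-)$ differ by a power of $q^\kappa$, where
$\kappa$ is the class of a curve in $D_-$. Such a curve misses every $E_v$, so
$r(\kappa)=0$. The two expansions therefore agree after the substitution. Any two
maximal cones of $\Sigma_0$ are joined by a chain of adjacent ones.
\end{proof}

\subsection{Identification of the slab functions}

\begin{theorem}\label{Thm:canonical}
For every maximal cone $\fc\in\Sigma_0$ we have $f_\fc=f_{v(\fc)}$.
\end{theorem}

\begin{proof}
Let $F'=w_{v(\fc)}f_\fc$ be the series of Proposition~\ref{Prop:global}. Let $w^r$
be one of its monomials, and put $m=\sum_ur_uu\in M$. We first show that
$m\in\Delta$.

Given a facet normal $\nu$, take $\fc$ as in Proposition~\ref{Prop:fan}(4). Since
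$w^r/w_{v(\fc)}$ occurs in $f_\fc$, we have $r-\delta_{v(\fc)}=r(A)$ for an
effective class $A\in H_2(Z)_\fc$. The divisor $L$ is nef, and $L(u,0,1)=0$ for
$u\in V$. So \eqref{Eq:intersection} gives
\[
  0\le L\cdot A=\sum_ur(A)_u\big(h_\Delta(\nu)-\langle\nu,u\rangle\big)
  =\langle\nu,v(\fc)-m\rangle.
\]
Hence $\langle\nu,m\rangle\le h_\Delta(\nu)$ for every $\nu$, so $m\in V$ and
$r-\delta_m\in\LL$. We can therefore write $F'=\sum_vh'_vw_v$, with $h'_v$ a formal
sum of monomials $t^\beta$, $\beta\in\LL$.

By Proposition~\ref{Prop:fan}(2) we can choose, for each $v$, a cone $\fc_v$ with
$v(\fc_v)=v$. Let $H$ be an ample divisor on $Z$, and put
\[
  \deg_vr=\sum_ur_u\,(H-H_{\fc_v})(u,0,1).
\]
These maps form a grading. Indeed, on $\LL$ they all give the degree for the ample
class $H|_Y$, and $\deg_v(\delta_u-\delta_v)>0$ for $u\neq v$ by strict convexity.
By \eqref{Eq:intersection}, $\deg_vr(A)=H\cdot A$ on $H_2(Z)_{\fc_v}$. Thus
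$F'/w_v=f_{\fc_v}$ is $1$ plus a series of terms of positive degree, and so is
$h'_v$.

Every monomial $w^{r(A)}$ of $\log f_{\fc_v}$ has $\partial r(A)\ne0$, because
$u_\tau\ne0$. Therefore $F'$ is normalized, and $F'=F$ by
Lemma~\ref{Lem:normalized}.
\end{proof}

\begin{corollary}\label{Cor:KP2}
The canonical slab function of $K_{\PP^2}$ considered in \cite{vGS} is
\[
  f=1+x+y+z+g(t),\qquad g(t)=-2t+5t^2-32t^3+\cdots,
\]
where $g$ is the convergent series fixed by the normalization condition. In
particular, Assumptions 3.1 and 6.2 of \cite{vGS} hold.
\end{corollary}

\begin{proof}
Here $V=\{0,e_1,e_2,e_3\}$ with $e_1+e_2+e_3=0$. The toric variety $\PP_\Xi$ of
\cite[\S2.1]{vGS} is a Mumford degeneration. The three vertices of $\varphi$ lie in
the bounded domain of $\psi$, so $v(\fc)=0$ for all three cones. The maximal
degeneration of \cite[\S2.2]{vGS} contains $\PP_\Xi\setminus\sigma^{-1}(1)$ as an
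open log subscheme. By \cite[Lem.\,4.1]{vGS}, all punctured maps of wall type have
image in this subscheme. So the wall invariants are those of \S\ref{SS:walls}.

It remains to match the monomials. Let $x,y,z$ be the ratios $w_{e_i}/w_0$, so that
$t=xyz$. Consider a wall in the cone over the triangle $\{0,e_1,e_2\}$, with contact
order $(u_1,u_2)$. Let $D_i$ be the divisor of the ray $(e_i,1,0)$. The hyperplane
class is represented by each $D_i+E_{e_i}$, and the numbers $D_i\cdot A$ are
$u_1,u_2,0$. If $A$ has degree $d$, it follows that
$w^{r(A)}=t^dx^{-u_1}y^{-u_2}$. This is the monomial used in \cite[\S4.1]{vGS}. The
other two cones are analogous.

Thus $f=f_0$. No class $\beta$ has $\gamma_{e_i}(\beta)\ne0$, so $h_{e_i}=1$ and
$f_0=h_0+x+y+z$. Convergence is part of Lemma~\ref{Lem:normalized}.
\end{proof}

\section{Polynomiality and closed invariants}\label{Sec:closed}

\subsection{Wall invariants as values of the $J$-function}

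The ring $H_T^*(Y)$ is the quotient of $\QQ[p_v\mid v\in V]$ by $\sum_vp_v$ and by
the monomials not supported on a simplex. The small $J$-function is
\[
  J=1+\sum_{\beta\ne0}t^\beta\sum_{j\ge0}\hbar^{-j-2}\,
  \ev_*\big(\psi_1^j\cap[\Mbar_{0,1}(Y,\beta)]^\virt\big).
\]
We use the mirror theorem of Givental \cite{Gi}, in the form proved for
semi-projective targets in \cite[Thm.\,31]{CCIT}. It states that
\begin{equation}\label{Eq:mirror theorem}
  J=\exp\Big(\sum_v\frac{g_vp_v}\hbar\Big)\sum_{\beta\in Q}y^\beta\prod_{v\in V}
  \frac{\prod_{a\le0}(p_v+a\hbar)}{\prod_{a\le\beta_v}(p_v+a\hbar)},
\end{equation}
with $t$ and $y$ related by \eqref{Eq:mirror map}. To match this with the cited
statement, note that the sum over $\beta$ is Givental's $I$-function. Since
$\sum_v\beta_v=0$, it has the expansion
$1-\hbar^{-1}\sum g_vp_v+O(\hbar^{-2})$. The exponential factor and the change of
variables come from the divisor equation.

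Restrict $J$ to the dense orbit $O_G$ of $Y_G$. There $p_u=0$ for $u\notin G$. Put
$s_u=p_u/\hbar$ for $u\in G$, so that $\sum_{u\in G}s_u=0$. With the convention
$1/j!=0$ for $j<0$, the restriction is
\begin{equation}\label{Eq:J_G}
  J_G(s)=\exp\Big(\sum_{u\in G}s_ug_u\Big)\sum_{\beta\in Q}y^\beta
  \prod_{u\in G}\frac{\Gamma(1+s_u)}{\Gamma(1+s_u+\beta_u)}
  \prod_{u\notin G}\frac1{\beta_u!}.
\end{equation}
Each coefficient $[t^\beta]J_G$ is a rational function of $s$. We will use the
identity
\begin{equation}\label{Eq:reflection}
  \frac{\Gamma(1-s)}{\Gamma(1-s+j)}=(-1)^j\,\frac{\Gamma(s-j)}{\Gamma(s)},
  \qquad j\in\ZZ.
\end{equation}

On the side of the walls, let $v\in G$, and let $\mathbf k\in\Lambda$ be a nonzero
vector supported on $G$. By \eqref{Eq:log f},
\begin{equation}\label{Eq:extraction}
  \sum_{\beta\in\LL}t^\beta\,[t^\beta w^{\mathbf k}]\log f_v
  =\exp\Big(\sum_{u\in G}k_ug_u\Big)\sum_{\beta\in Q}\gamma_v(\beta+\mathbf k)\,y^\beta.
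\end{equation}
Only effective classes occur on the right, by \eqref{Eq:effective}. Put
\[
  b_v(\beta)=\max_{\beta'\le\beta}\beta'_v\ \ge0 .
\]

\begin{theorem}\label{Thm:all directions}
Suppose that $k_u\ge0$ for $u\in G\setminus\{v\}$ and that $-k_v>b_v(\beta)$. Then
$[t^\beta]J_G$ is regular at $\mathbf k$, and
\[
  [t^\beta w^{\mathbf k}]\log f_v=\gamma_v(\mathbf k)\cdot[t^\beta]J_G(\mathbf k).
\]
In particular, the slab functions determine $J$.
\end{theorem}

\begin{proof}
Only classes $\beta'\le\beta$ contribute to the coefficients of $t^\beta$ in
\eqref{Eq:J_G} and \eqref{Eq:extraction}. Let $\beta'$ be such a class, so that
$-k_v-\beta'_v>0$. By \eqref{Eq:reflection}, the coefficient of $y^{\beta'}$ in the
sum in \eqref{Eq:J_G} is regular at $\mathbf k$, with value
\[
  (-1)^{\beta'_v}\frac{(-k_v-\beta'_v-1)!}{(-k_v-1)!}
  \prod_{u\in G\setminus\{v\}}\frac{k_u!}{(k_u+\beta'_u)!}
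  \prod_{u\notin G}\frac1{\beta'_u!}
  =\frac{\gamma_v(\beta'+\mathbf k)}{\gamma_v(\mathbf k)}.
\]
This proves the formula. The permitted $\mathbf k$ are Zariski dense, so they
determine $[t^\beta]J_G$. The maximal simplices correspond to the $T$-fixed points,
and the restrictions to these determine $J$.
\end{proof}

\subsection{Polynomiality along an edge}

For an edge, the condition on $\mathbf k$ can be removed by subtracting the slab
function at the other endpoint.

\begin{theorem}\label{Thm:edge}
Let $e=(v,v')$ and $0\ne\beta\in Q$. Then
$P_{\beta,e}(s)=\sum_jN^{(j)}_{\beta,e}s^j$ is a polynomial of degree less than
$\rho_e(\beta)$, and $P_{\beta,e}(k)=(-1)^kW_{\beta,e,k}$ for every integer
$k\ne0$.
\end{theorem}

\begin{proof}
Put $s_{v'}=s$ and $s_v=-s$. By \eqref{Eq:descendants},
\begin{equation}\label{Eq:J_e P}
  J_e(s)=1-s^2\sum_{\beta\ne0}t^\beta P_{\beta,e}(s).
\end{equation}
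Let $Q_e$ be the set of nonzero $\beta\in Q$ with $\beta_u\ge0$ for all $u\notin e$.
Put $d(\beta)=-\beta_v-\beta_{v'}=\sum_{u\notin e}\beta_u$. No nonzero element of
$\LL$ is supported on $e$, so $d\ge1$ on $Q_e$. Equations \eqref{Eq:J_G} and
\eqref{Eq:reflection} give
\begin{equation}\label{Eq:J_e}
  J_e(s)=e^{s(g_{v'}-g_v)}\Big(1+s\sum_{\beta\in Q_e}c_\beta(s)\,y^\beta\Big),
  \qquad
  c_\beta(s)=\frac{(-1)^{\beta_v}}{\prod_{u\notin e}\beta_u!}
  \prod_{a=\beta_{v'}+1}^{-\beta_v-1}(s+a).
\end{equation}
Here $c_\beta$ is a polynomial of degree $d(\beta)-1$. The series $g_v$ and $g_{v'}$
involve only classes in $Q_e$, and $d$ is additive. Hence the coefficient of
$y^{\beta'}$ in $J_e$ is a polynomial of degree at most $d(\beta')$. The coefficient
of $t^\beta$ is a linear combination of these for $\beta'\le\beta$. Comparing with
\eqref{Eq:J_e P} gives $\deg P_{\beta,e}\le\rho_e(\beta)-1$.

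Now fix $k\ne0$, let $\beta\in Q$, and put $r=\beta+k(\delta_{v'}-\delta_v)$. We
claim that
\begin{equation}\label{Eq:jump}
  (-1)^{k-1}\big(\gamma_v(r)-\gamma_{v'}(r)\big)=
  \begin{cases}
  1/k&\text{if }\beta=0,\\
  c_\beta(k)&\text{if }\beta\in Q_e,\\
  0&\text{otherwise.}
  \end{cases}
\end{equation}
The first and last cases follow from the definition of $\gamma$. For
$\beta\in Q_e$ we have $r_v+r_{v'}=-d(\beta)<0$ and
\[
  (-1)^{k-1}c_\beta(k)=\frac{(-1)^{r_v-1}}{\prod_{u\notin e}r_u!}
  \prod_{a=r_{v'}+1}^{-r_v-1}a.
\]
If $r_{v'}\ge0$, this is $\gamma_v(r)$, while $\gamma_{v'}(r)=0$. If $r_v\ge0$, all
$d(\beta)-1$ factors are negative and the expression is $-\gamma_{v'}(r)$, while
$\gamma_v(r)=0$. If $r_v$ and $r_{v'}$ are both negative, one factor is zero and
$\gamma_v(r)=\gamma_{v'}(r)=0$. This proves the claim.

Apply \eqref{Eq:extraction} to $f_v$ and to $f_{v'}$, and subtract. By
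\eqref{Eq:jump} and \eqref{Eq:J_e},
\[
  \sum_\beta t^\beta\,[t^\beta x_e^k]\big(\log f_v-\log f_{v'}\big)
  =\frac{(-1)^{k-1}}k\,J_e(k).
\]
Together with \eqref{Eq:J_e P} this gives $W_{\beta,e,k}=(-1)^kP_{\beta,e}(k)$.
\end{proof}

We also record two consequences of \eqref{Eq:extraction}:
\begin{equation}\label{Eq:one-sided}
  [t^\beta x_e^k]\log f_{v'}=0\ \text{ for }k>b_v(\beta),\qquad
  [t^\beta x_e^k]\log f_v=0\ \text{ for }k<-b_{v'}(\beta).
\end{equation}
Suppose that $Y=K_S$ with $-K_S$ nef and that $Y_v$ is the zero section. Then
$b_v(\beta)=0$, so for $k>0$ only $f_v$ contributes to $W_{\beta,e,k}$.

\subsection{The constant term}

Reversing $e$ replaces $P_{\beta,e}(s)$ by $P_{\beta,e}(-s)$. The constant term
therefore depends only on the unoriented edge. Recall that $Y_e$ is compact exactly
when $e\not\subset\partial\Delta$.

\begin{corollary}\label{Cor:constant}
In $H^4_T(Y)$ we have
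$\ev_*[\Mbar_{0,1}(Y,\beta)]^\virt=\sum_eP_{\beta,e}(0)[Y_e]$. Suppose that $n=2$ or
that $\Mbar_{0,1}(Y,\beta)$ is proper. Then $P_{\beta,e}=0$ for
$e\subset\partial\Delta$, and for every $\omega\in H^2(Y)$,
\begin{equation}\label{Eq:closed}
  \int_{[\Mbar_{0,1}(Y,\beta)]^\virt}\ev^*\omega^{n-1}
  =\sum_{e\not\subset\partial\Delta}P_{\beta,e}(0)\int_{Y_e}\omega^{n-1}.
\end{equation}
For $n=2$ this says that
$N_\beta\,\beta=\sum_{e\not\subset\partial\Delta}P_{\beta,e}(0)[Y_e]$ in
$H_2(Y,\QQ)$.
\end{corollary}

\begin{proof}
Since $p_v^2=-\sum_{u\ne v}p_up_v$, the classes $[Y_e]=p_vp_{v'}$ span $H_T^4(Y)$.
Restriction to $O_e$ kills all of them except $[Y_e]$. The first formula now follows
from \eqref{Eq:descendants} with $j=0$.

Let $e\subset\partial\Delta$. If the moduli space is proper, the image of $\ev$ is
compact and invariant under the dense torus. It therefore misses $O_e$, and
$P_{\beta,e}=0$.

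Now let $n=2$. Let $v_0,\dots,v_j$ be the consecutive lattice points of the side of
$\Delta$ containing $e$, and put $F_1=\sum_ih_{v_i}w_{v_i}$. All monomials $w^r$ of
$f_{v_i}$ have $\partial r$ in the tangent cone of $\Delta$ at $v_i$. So the part of
$\log f_{v_i}$ with $\partial r$ parallel to this side is $\log(F_1/w_{v_i})$. Thus
$F_1$ is normalized at each $v_i$. The same holds for
\[
  F_2=w_{v_0}\prod_{i=0}^{j-1}(1+x_i),\qquad x_i=w_{v_{i+1}}/w_{v_i}.
\]
Indeed, $x_{i+1}/x_i$ is an effective class by \eqref{Eq:effective}, so $F_2$ has the
required shape, and $\log(F_2/w_{v_i})$ is the sum of the $\log(1+x_a^{-1})$ for
$a<i$ and the $\log(1+x_a)$ for $a\ge i$. The uniqueness argument of
Lemma~\ref{Lem:normalized} gives $F_1=F_2$. The part of $\log f_v-\log f_{v'}$
parallel to $e$ is then $\log(1+x_e)-\log(1+x_e^{-1})$. Hence $W_{\beta,e,k}=0$ for
all $k$, and $P_{\beta,e}=0$.

Integrating the first formula against an equivariant lift of $\omega^{n-1}$ gives
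\eqref{Eq:closed}. For $n=2$ the left-hand side is $(\omega\cdot\beta)N_\beta$ by
the divisor equation.
\end{proof}

\section{Renormalized periods over the positive real locus}\label{Sec:periods}

\subsection{Period integrals}

Let $t^\beta=e^{-\omega\cdot\beta}$ for a K\"ahler class $\omega$. The positive
solutions $w$ of the equations $w^\beta=t^\beta$, up to a common scalar, form an
affine space over $N_\RR$. Let $d\xi$ be its lattice-normalized measure, and put
\[
  \Theta_v(\lambda)=\{w_u\le\lambda\,w_v\ \text{ for all }u\ne v\}.
\]
The $\Theta_v(1)$ tile the affine space. We fix a small $\lambda>0$ and take $\omega$
deep in the K\"ahler cone. By Lemma~\ref{Lem:normalized}, $\log f_v$ then converges
absolutely on $\Theta_v(\lambda)$. Moreover, $\Theta_v(\lambda)$ is the moment
polyhedron of $Y_v$ for the K\"ahler class $\omega_\lambda=\omega-\log\lambda\,[Y_v]$.
Its faces $\Theta_G$ correspond to the simplices $G\ni v$.

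By Theorem~\ref{Thm:1}, the mirror family has a chart $Z_+Z_-=q_0f_v$, where $q_0$ is
a further small parameter. Its volume form is $d\log Z_+\wedge d\xi$. As in
\cite[\S3.2]{vGS}, we integrate this form over the part of the positive real locus
that lies over $\Theta_v(\lambda)$ and satisfies $Z_\pm\le1$. The result is
$-\int_{\Theta_v(\lambda)}(\log q_0+\log f_v)\,d\xi$. The first summand contributes
only to the coefficient of $t^0$, and we drop it. Put
\[
  \Pi_v(\lambda)=-\int_{\Theta_v(\lambda)}(\log f_v)^\circ\,d\xi .
\]
The circle means that we keep only the monomials $w^r$ with $\partial r$ in the
interior of the tangent cone of $\Delta$ at $v$. If $Y_v$ is compact, nothing is
removed. Otherwise we remove exactly the monomials that are not integrable.

For an edge $e=(v,v')$ define
\[
  R_{\beta,e}(\lambda)=\sum_{k\ne0}\frac{\lambda^k}k\,[t^\beta x_e^k]\log f_v.
\]

\begin{proposition}\label{Prop:period}
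There is a convergent expansion $\Pi_v(\lambda)=\sum_{\beta\in Q}t^\beta\,\Pi_{v,\beta}$
in which each $\Pi_{v,\beta}$ is a polynomial in $\omega$ of degree at most $n-1$. Its
part of degree $n-1$ is
\[
  \Pi^\tp_{v,\beta}(\lambda)=-\sum_{e=(v,v')\not\subset\partial\Delta}
  R_{\beta,e}(\lambda)\int_{Y_e}\frac{\omega^{n-1}}{(n-1)!}.
\]
\end{proposition}

\begin{proof}
Let $w^r$ be a retained monomial. It decays exponentially in all unbounded directions
of $\Theta_v(\lambda)$. If it is not constant on a face $\Theta_G$, choose $\epsilon$
from a fixed basis of the tangent lattice of $\Theta_G$ with
$\langle\epsilon,\partial r\rangle\ne0$. By Stokes' theorem,
\[
  \int_{\Theta_G}w^r=\sum_{u\notin G,\ G\cup\{u\}\in\cP}
  \frac{\langle\epsilon,u-v\rangle}{\langle\epsilon,\partial r\rangle}
  \int_{\Theta_{G\cup\{u\}}}w^r.
\]
Start with $G=\{v\}$, which is possible because $\partial r\ne0$, and iterate. We
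obtain
\[
  \int_{\Theta_v(\lambda)}w^r\,d\xi=\sum_GC_G(r)\;w^r|_{\Theta_G}\,
  \operatorname{vol}(\Theta_G),
\]
where $\Theta_G$ runs over the proper faces on which $w^r$ is constant. These faces are
compact. The numbers $C_G(r)$ do not depend on $\omega$ or $\lambda$, and they are
bounded because the denominators are nonzero integers. Absolute convergence of
$\log f_v$ at the vertices of $\Theta_v(\lambda)$ therefore justifies termwise
integration.

The monomial $w^r$ is constant on $\Theta_G$ exactly when $r=\beta+\mathbf k$ with
$\beta\in\LL$ and $\mathbf k\in\Lambda$ supported on $G$. Its value there is
$t^\beta\lambda^{-k_v}$, and $\beta\in Q$ by \eqref{Eq:extraction}. With
$j=\dim\Theta_G$ we have $\operatorname{vol}(\Theta_G)=\int_{Y_G}\omega_\lambda^j/j!$,
a polynomial of degree $j$ in $\omega$. So only the compact facets contribute in degree
$n-1$. They correspond to the edges $e=(v,v')\not\subset\partial\Delta$. For such an
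edge, all monomials $w^r=t^\beta x_e^k$ occurring in $\log f_v$ are retained, and
$C_e(r)=1/k$.
\end{proof}

\subsection{Rational continuation}

\begin{proof}[Proof of Theorem~\ref{Thm:3}]
Fix $\beta\ne0$ and $e=(v,v')$. Put $\bar e=(v',v)$ and $P=P_{\beta,e}$, and let
\[
  a_k=\tfrac1k[t^\beta x_e^k]\log f_v,\qquad
  a'_k=\tfrac1k[t^\beta x_e^k]\log f_{v'}.
\]
Then $a_k-a'_k=(-1)^kP(k)$ by Theorem~\ref{Thm:edge}, so
\[
  R_{\beta,e}(\lambda)=\sum_{k>0}P(k)(-\lambda)^k
  +\sum_{k>0}a'_k\lambda^k+\sum_{k<0}a_k\lambda^k.
\]
The last two sums are finite by \eqref{Eq:one-sided}. Since $P$ is a polynomial, the
first is a rational function with no pole except at $-1$, and its expansion at
infinity is $-\sum_{k\le0}P(k)(-\lambda)^k$. Thus $R_{\beta,e}$ is rational with no
finite poles outside $\{0,-1\}$, and its expansion at infinity is
$-P(0)+\sum_{k\ne0}a'_k\lambda^k$. In other words,
\[
  R_{\beta,e}(\lambda)+R_{\beta,\bar e}(1/\lambda)=-P_{\beta,e}(0).
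\]
Set $\lambda=1$, sum Proposition~\ref{Prop:period} over $v$, and apply
\eqref{Eq:closed}. This gives the first formula.

If $Y=K_S$ and $Y_v$ is the zero section, then $a'_k=0$ for $k>0$. Hence
$R_{\beta,e}(\lambda)\to-P(0)$ as $\lambda\to\infty$. The edges containing $v$ are
exactly those not contained in $\partial\Delta$, so \eqref{Eq:closed} gives the limit.
\end{proof}

For $K_{\PP^2}$ we have $\omega=-\log t$ times the hyperplane class. The limit is then
$-dN_d\log t$, as in \cite[Thm.\,2]{vGS}.

\section{Finite wall formulas and tree expansions}\label{Sec:trees}

The polynomial $P_{\beta,e}$ has degree less than $\rho_e$. It is zero if
$\rho_e\le0$, and otherwise its finite difference of order $\rho_e$ vanishes. By
Theorem~\ref{Thm:edge},
\begin{equation}\label{Eq:finite}
  P_{\beta,e}(0)=-\sum_{k=1}^{\rho_e}\binom{\rho_e}kW_{\beta,e,k}.
\end{equation}
With Corollary~\ref{Cor:constant} this completes the proof of Theorem~\ref{Thm:2}.

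Tree expansions of slab functions go back to \cite[\S5]{GS14}. We prove a version in
which all the $h_u$ may be nontrivial. Define \emph{$v$-trees} $\Gamma$ and their
classes $[\Gamma]\in\Lambda\setminus\LL$ recursively, for all $v\in V$ at once. A
$v$-tree is one of the following.
\begin{enumerate}
\item A single leaf, marked by some $u\ne v$. Its class is $\delta_u-\delta_v$.
\item An unmarked root whose branches are at least two $v$-trees, with total class
$r\notin\LL$. Its class is $r$.
\item A root marked by some $u\ne v$ whose branches are at least two $u$-trees, with
total class $\beta\in\LL$. Its class is $\beta+\delta_u-\delta_v$.
\end{enumerate}
Branches are unordered and may be repeated. Automorphisms preserve the root and the
marks. If $\Gamma$ has $j$ unmarked vertices, put
$\wt(\Gamma)=(-1)^j/|\Aut(\Gamma)|$. Let $\cT_v(\beta,e,k)$ be the set of isomorphism
classes of $v$-trees with $w^{[\Gamma]}=t^\beta x_e^k$.

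\begin{proposition}\label{Prop:trees}
There are finitely many $v$-trees of each class, and
\[
  \log f_v=\sum_\Gamma\wt(\Gamma)\,w^{[\Gamma]},
\]
where $\Gamma$ runs over the isomorphism classes of $v$-trees.
\end{proposition}

\begin{proof}
Fix a grading, and let $\epsilon>0$ be the minimum of the numbers
$\deg_v(\delta_u-\delta_v)$ with $u\neq v$. By induction, a $v$-tree with $j$ leaves
has $\deg_v[\Gamma]\ge j\epsilon$. In case (3) this uses $\deg_u=\deg_v$ on $\LL$. Every
vertex that is not a leaf has at least two branches, so finiteness follows.

Put $\Phi_v=\log f_v$ and $\Psi_v=\sum_{j\ge2}\Phi_v^j/j!$. Let $\Psi_v^0$ be the part of
$\Psi_v$ with exponents in $\LL$. We have $f_v=1+\Phi_v+\Psi_v$, and $\Phi_v$ has no
exponents in $\LL$. Hence $h_v=1+\Psi^0_v$ and
\[
  \Phi_v=\sum_{u\ne v}\frac{w_u}{w_v}-\big(\Psi_v-\Psi^0_v\big)
  +\sum_{u\ne v}\Psi^0_u\,\frac{w_u}{w_v}.
\]
These equations determine all the $\Phi_v$ by induction on the degree. By the
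exponential formula the tree sums satisfy the same equations, with the three terms
corresponding to (1), (2) and (3).
\end{proof}

Substituting Proposition~\ref{Prop:trees} into \eqref{Eq:finite} proves
Theorem~\ref{Thm:4}. Suppose that $Y=K_S$ with $S$ Fano and that $Y_v$ is the zero
section. Then every $u\ne v$ is a vertex of $\Delta$, so no sum of classes of
$u$-trees lies in $\LL$, and case (3) does not occur in $v$-trees. The sum over
$v'$-trees in Theorem~\ref{Thm:4} vanishes by \eqref{Eq:one-sided}. For $S=\PP^2$ this
leaves the formula of \cite[Thm.\,3]{vGS}.

We close with examples. The polynomials are computed from \eqref{Eq:J_e P} and
\eqref{Eq:J_e}.

\begin{example}
For $K_{\PP^2}$, a class of degree $d$ and an interior edge, $\rho_e=2d-1$. In the
coefficient of $t^d$ in \eqref{Eq:J_e}, only $s\,c_d(s)$ reaches degree $2d$. So
$P_{d,e}$ has degree exactly $2d-2$, with leading coefficient $(-1)^{d-1}/(d!)^2$, and
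the degree bound in Theorem~\ref{Thm:2} is attained. The value $2d-1$ in
\cite[Thm.\,2]{vGS} appears to be a misprint, since the polynomials listed there have
degree $2d-2$.
\end{example}

\begin{example}\label{Ex:A1}
For $K_{\PP^1}$, or its product with $\mathbb A^1$, let $Y_{v'}$ be the divisor
containing the compact curves. Let $v$ be one of the two neighbors of $v'$ that are
collinear with it. The parts of $f_v$ and $f_{v'}$ parallel to $e=(v,v')$ are
$(1+x_e)(1+tx_e)$ and $(1+x_e^{-1})(1+tx_e)$. The coefficient $[t^dx_e^k]\log f_v$ is
nonzero only for $k=d$, so it is not a signed polynomial in $k>0$. Thus the second term
in \eqref{Eq:W} is needed.
\end{example}

\begin{example}
For the resolved conifold all $g_v$ vanish. Its unique interior edge gives
\[
  P_{d,e}(s)=\frac{(-1)^{d-1}}{(d!)^2}\prod_{a=1}^{d-1}(s^2-a^2).
\]
Hence $dN_d=P_{d,e}(0)=1/d^2$, the multiple cover formula.
\end{example}

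\begin{example}
For the fourfold $K_{\PP^3}$, each of the four edges starting at the interior point has
$P_{1,e}(s)=-s-5$ and $P_{2,e}(0)=-825/4$. By \eqref{Eq:closed}, the invariants with the
square of the hyperplane class inserted are $-20$ in degree one and $-825=-820-20/4$ in
degree two. This agrees with the integer invariants $-20$ and $-820$ of \cite{KP}.
\end{example}

\end{document}
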